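# Symplectic structures without constraints for Schrödinger flows on Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The development map carries the Schrödinger flow on a Grassmannian to the matrix non-linear Schrödinger equation. Terng and Uhlenbeck showed that it pulls the order $k$ symplectic form of the second equation back to the order $k-2$ form of the first. These forms are defined only under constraints. We determine when the constraints can be removed. For every adjoint orbit of a compact simple Lie group, the two forms have a common closed extension to the whole phase space if and only if $k\ne1$. The Galilean boosts of the Kähler form generate such extensions for all $k\neq1$. An extension can be chosen that is generically non-degenerate and makes every flow of the hierarchy Hamiltonian except the $(k-1)$-th, and this exception is unavoidable. For Grassmannians other than $\mathbb{CP}^1$, an invariant extension that is non-degenerate everywhere exists exactly when $k=0$ or $k=2$.

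## 1. Introduction

Let $G$ be a compact, simply connected, simple group of unitary matrices, and put $\langle x,y\rangle=-\operatorname{tr}(xy)$ on $\mathfrak g$. Fix $a\ne0$ in $\mathfrak g$. Let $K$ be its centralizer, $\mathfrak p=\mathfrak k^\perp$, and $M=G/K$ its adjoint orbit. The orbit has the symplectic form
$$\omega_y(\eta,\eta')=\langle \operatorname{ad}(y)^{-1}\eta,\eta'\rangle .$$
Let $C_a(\mathbb R,M)$ be the space of paths $\gamma$ with $\gamma(-\infty)=a$ and $\gamma_x$ of Schwartz class. Let $\mathcal S=\mathcal S(\mathbb R,\mathfrak p)$. Each path can be written uniquely as $\gamma=gag^{-1}$ with $g(-\infty)=1$ and $u=g^{-1}g_x\in\mathcal S$. The *development map* $\Phi(\gamma)=u$ is a bijection ([TU], [TT]), and we use it as a chart. When $M$ is a Grassmannian and $\operatorname{ad}(a)^2=-1$ on $\mathfrak p$, it takes the Schrödinger flow $\gamma_t=[\gamma,\gamma_{xx}]$ to the matrix non-linear Schrödinger equation (MNLS) of [FK],
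$$q_t=i(q_{xx}+2qq^*q).$$
This is the flow $X_2$ in a hierarchy $X_0,X_1,X_2,\dots$ on $\mathcal S$ with conserved quantities $F_0,F_1,\dots$.

We recall the two hierarchies of forms in [TU, section 5]. Put $\nabla_\lambda\xi=\xi_x+[a\lambda+u,\xi]$. Call a tangent vector $v\in\mathcal S$ at $u$ *$k$-admissible* if the relevant equation below has a solution with coefficients $\xi_j\in\mathcal S(\mathbb R,\mathfrak g)$. In that case $w_k(v,v')$ is defined for all $v'\in\mathcal S$:
$$
\begin{array}{llll}
k>0:&\xi=\sum_{j=0}^{k-1}\xi_j\lambda^j,&\nabla_\lambda\xi=v+O(\lambda^k),&w_k(v,v')=-\int\langle\xi_{k-1},v'\rangle dx,\\[3pt]
k\le0:&\xi=\sum_{j=k-1}^{-1}\xi_j\lambda^j,&\nabla_\lambda\xi=v+O(\lambda^{k-1}),&w_k(v,v')=\int\langle\xi_{k-1},v'\rangle dx.
\end{array}
$$
The error is taken as $\lambda\to0$ in the first line and as $\lambda\to\infty$ in the second. In the same way, the following equations with Schwartz coefficients $\zeta_j$ define *$m$-admissible* vector fields $\eta$ along $\gamma$, and $\tau_m(\eta,\eta')$ for Schwartz vector fields $\eta'$:
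$$
\begin{array}{llll}
m>0:&\zeta=\sum_{j=1}^{m}\zeta_j\lambda^j,&\zeta_x+\lambda[\gamma,\zeta]=\lambda\eta+O(\lambda^{m+1}),&\tau_m(\eta,\eta')=-\int\langle\zeta_m,\eta'\rangle dx,\\[3pt]
m\le0:&\zeta=\sum_{j=m}^{0}\zeta_j\lambda^j,&\zeta_x+\lambda[\gamma,\zeta]=\lambda\eta+O(\lambda^{m}),&\tau_m(\eta,\eta')=\int\langle\zeta_m,\eta'\rangle dx.
\end{array}
$$
Thus $w_0$ is the constant symplectic form on $\mathcal S$, and $\tau_0=\int\omega\,dx$.

The closest earlier results are the following.

1. Terng and Uhlenbeck [TU, Theorems 5.1–5.3] construct $w_k$ and $\tau_m$ for unitary groups on constraint sets whose tangent vectors are admissible, and prove $\Phi^*w_k=\tau_{k-2}$. For $M=S^2$ see also [FT].
2. Terng and Thorbergsson [TT] state this shift for every compact group as an identity between integro-differential operators. Those operators are in general skew only up to boundary terms. Anco and Asadi [AA] give the Hamiltonian operators for Hermitian symmetric spaces. Ding, Dong and Zhong [DDZ] treat the corresponding shift of flows for flag manifolds.
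3. For the scalar equation, the higher forms have been written in terms of scattering data by Kulish and Reiman [KR], and by Vaninsky [V] using the formula of Krichever and Phong [KP]. Maltsev and Novikov [MN] give skew operators without constraints for the scalar forms of order $k\le0$.

It is natural to ask whether the theorem of Terng and Uhlenbeck holds with weak symplectic forms on the whole phase space. We answer this question for all the orbits they consider.

**1.1 Definition.** An *extension of order $k$* is a smooth, closed, $K$-invariant 2-form $W$ on $\mathcal S$ such that

- **(E1)** $W(v,v')=w_k(v,v')$ whenever $v$ is $k$-admissible;
- **(E2)** $\Phi^*W(\eta,\eta')=\tau_{k-2}(\eta,\eta')$ whenever $\eta$ is $(k-2)$-admissible and $\eta'$ is Schwartz.

We call $W$ *non-degenerate at $u$* if $W_u$ has zero kernel. A vector field $X$ is *Hamiltonian* if $\iota_XW$ is exact.

For real $\lambda$ put $\gamma_\lambda=\Phi^{-1}(e^{a\lambda x}ue^{-a\lambda x})$, and regard $\gamma_\lambda(x)$ as a map $\mathcal S\to M$. The end point of the path is free, so the integral of $\omega$ must be renormalized:
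$$\Omega_\lambda=\lim_{L\to\infty}\Big(\int_{-\infty}^L\gamma_\lambda(x)^*\omega\,dx-L\,\gamma_\lambda(\infty)^*\omega\Big).\tag{1.1}$$

**1.2 Theorem.**

*(i) An extension of order $k$ exists if and only if $k\ne1$. Extensions $W_k$ of all these orders are given by the two expansions*
$$\Omega_\lambda\sim\sum_{k\ge2}(k-1)W_k\lambda^{k-2}\quad(\lambda\to0),\qquad \Omega_\lambda\sim\sum_{k\le0}(1-k)W_k\lambda^{k-2}\quad(\lambda\to\infty).\tag{1.2}$$
*The kernel of $W_k$ has dimension at most $|k|\dim\mathfrak k$, and is zero on an open dense set containing $0$. Every extension satisfies the Lenard–Magri relations $\iota_{X_j}W=dF_{j-k}$ for $j\ge\max(k,0)$.*

*(ii) For each $k\neq1$ there is an extension, non-degenerate on an open dense set, for which all $X_j$ with $j\ne k-1$ are Hamiltonian. If $k\ge2$, there is no extension for which $X_{k-1}$ is Hamiltonian.*

*(iii) Suppose $G=SU(N)$, or $(G,K)$ is a Hermitian symmetric pair. An extension of order $k$ that is non-degenerate at every point exists if and only if*

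- *$k=0$ or $k=2$, when $K$ is non-abelian;*
- *$k$ is even or $k\ge3$, when $K$ is abelian.*

In particular, the Schrödinger flow is Hamiltonian for some extension of the pair $(w_{m+2},\tau_m)$ exactly when $m\ne\pm1$. Part (iii) gives the shift by two an intrinsic meaning. On a Grassmannian other than $\mathbb{CP}^1$, the only orders that carry a global weak symplectic form are those of $w_0$ and $\tau_0$.

The non-existence statements in (i) and (ii) do not use $K$-invariance. The proof of (iii) does use it, and we do not claim the classification in (iii) for other pairs $(G,K)$.

Section 2 studies the equation $\nabla_\lambda\xi=v$. We construct $W_k$ in section 3 and bound its kernel in section 4. Section 5 contains the two topological obstructions. The existence statement in (ii) is proved in section 6, and (iii) in section 7.

## 2. The linearized Lax equation

Throughout, $n=k-1$, and a dot denotes $\partial_\lambda$. Superscripts $\mathfrak k,\mathfrak p$ denote components. We put
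$$\epsilon=1,\quad I=\{0,\dots,k-1\}\quad\text{if }k>0;\qquad \epsilon=-1,\quad I=\{k,\dots,-1\}\quad\text{if }k\le0 .$$
The map $i\mapsto n-i$ preserves $I$. Closed forms on $\mathcal S$ are exact by the radial homotopy formula, which preserves $K$-invariance.

For real $\lambda$, let $E(x,\lambda)\in G$ solve $E^{-1}E_x=a\lambda+u$ with $Ee^{-a\lambda x}\to1$ as $x\to-\infty$. Let $S(\lambda)=\lim_{x\to+\infty}Ee^{-a\lambda x}$. Then $\gamma_\lambda=EaE^{-1}$ and $g=E(\cdot,0)$. For $v\in\mathcal S$ set
$$\xi^v=E^{-1}dE(v)=E^{-1}\Big(\int_{-\infty}^xEvE^{-1}\Big)E,\qquad s(v)=S^{-1}dS(v),\qquad R(v,v')=\int\langle\xi^v,v'\rangle dx.\tag{2.1}$$
So $\xi^v$ is the solution of $\nabla_\lambda\xi=v$ that vanishes at $-\infty$. It decays rapidly there, and $\xi^v-e^{-a\lambda x}s(v)e^{a\lambda x}$ decays rapidly at $+\infty$. The same is true of their derivatives in $x$ and $\lambda$. Since $\nabla_\lambda$ preserves the inner product, we have, for $b\in\mathfrak g$,
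$$R(v,v')+R(v',v)=\langle s(v),s(v')\rangle,\qquad \int\langle E^{-1}bE,v\rangle dx=\langle S^{-1}bS,s(v)\rangle.\tag{2.2}$$

**2.1 Lemma.** *There is a unique formal solution $\sum_{j<0}\xi^v_j\lambda^j$ of $\nabla_\lambda\xi=v$ with $\xi_j^v(-\infty)=0$. The functions $(\xi_j^v)^{\mathfrak p}$ and $\partial_x\xi^v_j$ are Schwartz. As $\lambda\to\infty$, the functions $\xi^v$, $s(v)$ and $R(v,v')$ have asymptotic expansions with coefficients*
$$\xi_j^v,\qquad s_j(v)=\xi^v_j(+\infty)\in\mathfrak k,\qquad R_j(v,v')=\int\langle\xi^v_j,v'\rangle dx .$$
*The last two expansions may be differentiated once in $\lambda$. They are locally uniform in $u,v,v'$.*

PROOF. The equations are $[a,\xi_{-1}]=v$ and $\nabla_0\xi_j=-[a,\xi_{j-1}]$. The $\mathfrak k$-part of the latter is $\partial_x\xi_j^{\mathfrak k}=-[u,\xi_j^{\mathfrak p}]^{\mathfrak k}$, which determines $\xi_j^{\mathfrak k}$. The $\mathfrak p$-part then determines $\xi_{j-1}^{\mathfrak p}$. This proves the first two statements.

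For $l\geq1$ put $r=[a,\xi^v_{-l-1}]\in\mathcal S$. Then
$$\xi^v=\sum_{j=-l}^{-1}\xi_j^v\lambda^j+\lambda^{-l}\xi^r,$$
because both sides solve the same equation and vanish at $-\infty$. Now $E$ is unitary, and $|\dot E|\le C(1+|x|)$ uniformly in $\lambda$. By (2.1), the quantities $\xi^r$, $s(r)$, $\dot s(r)$, $R(r,v')$ and $\dot R(r,v')$ are bounded in $\lambda$, locally uniformly in $u,v,v'$. ∎

For $j\ge0$, we write $\xi^v_j,s_j,R_j,S_j$ for the Taylor coefficients at $\lambda=0$.

**2.2 Corollary.** *A vector $v$ is $k$-admissible if and only if $s_i(v)=0$ for all $i\in I$. In that case $w_k(v,\cdot)=-\epsilon R_n(v,\cdot)$.*

PROOF. The equations for admissibility, with vanishing at $-\infty$, force $\xi_i=\xi^v_i$ for $i\in I$, and $\xi_n^{\mathfrak p}=(\xi^v_n)^{\mathfrak p}$. By the behavior of $\xi^v$ at $+\infty$, these functions are Schwartz exactly when all $s_i(v)$ with $i\in I$ vanish. ∎

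**2.3 Lemma.** *Let $P$ be a Laurent polynomial in $\lambda$ such that $P^{\mathfrak p}$ and $P_x$ have Schwartz coefficients and $\nabla_\lambda P=v\in\mathcal S$. Put $P^\pm=P(\pm\infty)$. Then for $\lambda\neq0$,*
$$\xi^v=P-E^{-1}P^-E,\qquad s(v)=P^+-S^{-1}P^-S .$$

PROOF. The limits $P^\pm$ commute with $a$. So $P-E^{-1}P^-E$ solves $\nabla_\lambda\xi=v$ and vanishes at $-\infty$. Letting $x\to+\infty$ gives the second formula. ∎

For constant $P=b\in\mathfrak k$ this gives $S^{-1}bS=b-s([u,b])$. Hence $S^{-1}bS$ has an expansion at $\infty$ with coefficients in $\mathfrak k$ and leading term $b$.

We use the following known description of the hierarchy ([Sa], [TU, section 4], [TT]). There is a unique formal solution $Q=a+\sum_{j\ge1}Q_j\lambda^{-j}$ of $\nabla_\lambda Q=0$ with $Q_j(-\infty)=0$. Each $Q_j$ is a differential polynomial in $u$ without constant term. The flows and conserved quantities satisfy
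$$X_j=\nabla_\lambda(\lambda^jQ)_+=[Q_{j+1},a],\qquad F_j=\frac1{j+1}\int\langle Q_{j+2},a\rangle dx,\qquad dF_j(v)=-\int\langle Q_{j+1},v\rangle dx,$$
where $+$ denotes the polynomial part. For a real polynomial $p=\sum p_j\lambda^j$ put $X_p=\sum p_jX_j$. Lemma 2.3 and (2.2) give
$$s(X_p)=p\,(a-S^{-1}aS),\qquad R(X_p,v)=\int\langle(pQ)_+,v\rangle dx-p\,\langle S^{-1}aS,s(v)\rangle.\tag{2.3}$$
If $j\ge\max(k,0)$, a truncation of $\epsilon\lambda^jQ$ shows that $X_j$ is $k$-admissible and that $w_k(X_j,\cdot)=dF_{j-k}$. So (E1) implies the Lenard–Magri relations.

## 3. Boosts of the Kähler form

We first express the renormalized form (1.1) in terms of $R$ and $s$.

**3.1 Proposition.** *The limit (1.1) exists and is a smooth, closed, $K$-invariant form. It is given by*
$$\Omega_\lambda(v,v')=\langle\dot s(v),s(v')\rangle-\dot R(v,v').$$

PROOF. We have $d\gamma_\lambda(v)=E[\xi^v,a]E^{-1}$. Hence
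$$\gamma_\lambda(x)^*\omega(v,v')=-\langle a,[\xi^v,\xi^{v'}]\rangle,\qquad\gamma_\lambda(\infty)^*\omega(v,v')=-\langle a,[s(v),s(v')]\rangle .$$
Differentiating $\nabla_\lambda\xi^v=v$ gives $\nabla_\lambda\dot\xi^v=-[a,\xi^v]$. Therefore
$$\partial_x\langle\dot\xi^v,\xi^{v'}\rangle=-\langle a,[\xi^v,\xi^{v'}]\rangle+\langle\dot\xi^v,v'\rangle .$$
At $x=L\to\infty$ we have
$$\langle\dot\xi^v,\xi^{v'}\rangle=\langle\dot s(v),s(v')\rangle-L\langle a,[s(v),s(v')]\rangle+o(1).$$
Integration over $(-\infty,L]$ gives the formula, and with it smoothness. The forms under the limit in (1.1) are closed and $K$-invariant. They converge locally uniformly on finite dimensional subspaces, so the limit is closed by Stokes' theorem. ∎

By Lemma 2.1, both expansions in (1.2) exist. Their coefficients are
$$W_k(v,v')=\epsilon\Big(\sum_{i\in I}\frac in\langle s_i(v),s_{n-i}(v')\rangle-R_n(v,v')\Big),\qquad k\ne1.\tag{3.1}$$

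**3.2 Theorem.** *For $k\neq1$, the form $W_k$ is an extension of order $k$.*

PROOF. The forms (3.1) are smooth. They are skew, closed and $K$-invariant, because they are the coefficients of locally uniform expansions of $\Omega_\lambda$. Corollary 2.2 gives (E1).

To prove (E2), put $m=k-2$. Let $\eta$ be $m$-admissible, with Laurent polynomial $\zeta$. Then $\eta$ is Schwartz. Let $v=d\Phi(\eta)$ and $v'=d\Phi(\eta')$, so that
$$\eta=g[\xi_0^v,a]g^{-1},\qquad \eta'=g[\xi_0^{v'},a]g^{-1},\qquad v'=\nabla_0\xi_0^{v'}.$$
The Laurent polynomial $\xi=g^{-1}\zeta g+\xi_0^v$ satisfies $\nabla_\lambda\xi=v$, with an error of the same order as in the equation for $\zeta$.

Suppose $m\ge0$. Since $\eta$ is Schwartz, $s_0(v)\in\mathfrak k$. For $1\le j\le m$, the function $\xi^v_j=g^{-1}\zeta_jg$ is Schwartz. Hence
$$s(v)\in\mathfrak k+O(\lambda^n),\qquad \xi_n^v(+\infty)=s_n(v).\tag{3.2}$$
Integration by parts in (3.1) gives
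$$W_k(v,v')=\int\langle\nabla_0\xi^v_n,\xi_0^{v'}\rangle=-\int\langle[a,\xi_m^v],\xi_0^{v'}\rangle=-\int\langle g\xi_m^vg^{-1},\eta'\rangle .$$
For $m>0$ this is $\tau_m(\eta,\eta')$. The same holds for $m=0$, because then $g^{-1}\zeta_0g+\xi_0^v\in\mathfrak k$.

Suppose $m\le-2$. The equation at order $\lambda$ shows that the coefficient $\xi_0$ lies in $\mathfrak k$. The $\mathfrak k$-part of the next equation shows that $\xi_0$ is constant, so $\xi_0=0$. Thus $v$ is $k$-admissible, and
$$\tau_m(\eta,\eta')=\int\langle[a,\xi_m],\xi_0^{v'}\rangle=-\int\langle\nabla_0\xi_{m+1},\xi_0^{v'}\rangle=\int\langle\xi_{m+1},v'\rangle=w_k(v,v').$$
Now apply (E1). ∎

For $k\ge2$ we shall also need other extensions. Let $\mathcal G$ be the Lie group of $n$-jets at $\lambda=0$ of curves in $G$. Let $\Pi:\mathcal S\to\mathcal G$ send $u$ to the jet of $S$. For a vector space $V$, write $V^I=\{\sum_{i\in I}b_i\lambda^i: b_i\in V\}$. We identify tangent vectors to $\mathcal G$ with elements of $\mathfrak g^I$ by means of $S^{-1}dS$. Corollary 2.2 and (3.2) give the following.

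**3.3 Corollary.** *Let $k\ge2$, and let $B$ be a closed 2-form on $\mathcal G$ that is invariant under conjugation by $K$. Suppose that*
$$B(c,c')=0\quad\text{whenever }c\in\mathfrak k+\lambda^n\mathfrak g\text{ and }c'_0\in\mathfrak k.\tag{3.3}$$
*Then $W_k+\Pi^*B$ is an extension of order $k$.*

## 4. Kernels of the extended forms

The form $W_0=w_0$ is non-degenerate everywhere. So is $W_2=\Omega_0$, as one sees by testing (1.1) on compactly supported vector fields along $\gamma$. For the other orders we reduce the question to finite dimensional linear algebra.

Let $k\ne0,1$ and fix $u$. At $u$, all the forms of section 3 have the shape
$$W(v,v')=\epsilon\Big(\sum_{i\in I}\langle(Cs(v))_i,s_{n-i}(v')\rangle-R_n(v,v')\Big).\tag{4.1}$$
Here $s(v)$ is truncated to exponents in $I$, and $C$ is an endomorphism of $\mathfrak g^I$ if $k>0$ and of $\mathfrak k^I$ if $k<0$. For $W_k$ we have $(Cc)_i=\frac inc_i$.

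For $b\in\mathfrak k^I$, expand $S^{-1}bS$ at $0$ and at $\infty$. Let $b^0$ and $b^\infty$ be the parts of these expansions with exponents in $I$. Put $(b',b'')=(b^0,b^\infty)$ if $k>0$, and $(b',b'')=(b^\infty,b^0)$ if $k<0$. Define
$$\Lambda:\mathfrak k^I\to\mathfrak g^I,\qquad\Lambda(b)=b'+C(b''-b').$$

**4.1 Proposition.** *The kernel of the form (4.1) embeds linearly in $\ker\Lambda$.*

PROOF. Let $v$ be in the kernel. Put $c=-Cs(v)$ and $Z=E^{-1}ScS^{-1}E$, so that $\nabla_\lambda Z=0$. Expand $Z$ at $0$ if $k>0$, and at $\infty$ if $k<0$. The latter expansion exists by Lemma 2.1 with the two ends of the line exchanged. Indeed, for constant $c\in\mathfrak k$, the function $c-Z$ solves $\nabla_\lambda\xi=[u,c]$ and vanishes at $+\infty$.

By (2.2), $W(v,v')=-\epsilon\int\langle\xi^v_n+Z_n,v'\rangle dx$. So $\xi^v_n+Z_n$ takes values in $\mathfrak k$. It follows that
$$P=\sum_{i\in I}(\xi_i^v+Z_i)\lambda^i$$
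satisfies $\nabla_\lambda P=v$ exactly. Descending induction on the exponent, as in Lemma 2.1, shows that $P^{\mathfrak p}$ and $P_x$ have Schwartz coefficients. Put $b=P^-$ and apply Lemma 2.3.

The difference $E^{-1}bE-Z=P-\xi^v-Z$ is $O(\lambda^k)$ at $0$ if $k>0$, and $O(\lambda^{k-1})$ at $\infty$ if $k<0$. Its norm is $|S^{-1}bS-c|$, so $c=b'$. Next, $s(v)=P^+-S^{-1}bS$ is smooth at $0$ and $O(\lambda^{-1})$ at $\infty$, so $P^+=b''$. Thus the truncation of $s(v)$ is $b''-b'$, and the equation $c=-Cs(v)$ says that $\Lambda(b)=0$.

If $b=0$, then $P=\xi^v$ is a Laurent polynomial that is regular at $0$ and vanishes at $\infty$. So $P=0$ and $v=0$. ∎

Put $\Delta(u)=\det\Lambda^*\Lambda$. At $u=0$ we have $b'=b''=b$, so $\Delta(0)=1$. For $W_k$, the function $\Delta$ is continuous on $\mathcal S$ and real analytic on finite dimensional subspaces. Restricting it to lines through $0$ gives the following.

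**4.2 Corollary.** *The kernel of $W_k$ has dimension at most $|k|\dim\mathfrak k$. It is zero on an open dense set containing $0$.*

## 5. Two topological obstructions

Choose a maximal torus $T\subset K$ and a root $\alpha$ with $\alpha(a)\ne0$. The corresponding subgroup is isomorphic to $SU(2)$. Its Lie algebra has a basis $e_1,e_2\in\mathfrak p$, $e_3\in\mathfrak t$, with $[e_1,e_2]=e_3$ and cyclically. Note that $\langle a,e_3\rangle\neq0$. Let $\mathcal S_\alpha\subset\mathcal S$ consist of the maps with values in the real root plane $\mathbb Re_1+\mathbb Re_2$. Fix $\psi\in C_c^\infty(0,1)$ with integral $1$.

**5.1 Lemma.** *Every smooth map $\phi$ from a closed ball to this $SU(2)$ has the form $\phi(y)=S_0(u_y)$ for a smooth family $u_y\in\mathcal S_\alpha$.*

PROOF. Write $\phi(y)=\phi(0)\prod_{j=1}^l\phi(\tfrac{j-1}ly)^{-1}\phi(\tfrac jly)$ with $l$ large. Write $\phi(0)$ as a product of elements near $1$. Each factor then equals $e^{t_1e_1}e^{t_2e_2}e^{t_3e_3}$, with $t_i$ smooth in $y$. Moreover $e^{te_3}=e^{\pi e_1/2}e^{te_2}e^{-\pi e_1/2}$. So $\phi(y)$ is a finite product $\prod_j\exp p_j(y)$, with $p_j$ smooth and valued in the root plane. Take $u_y(x)=\sum_j\psi(x-j)p_j(y)$. ∎

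The first obstruction comes from $\pi_3(G)$. The form $\varpi$ below and the formula for $d\varpi$ appear, for connections on a circle, in [AMM].

**5.2 Theorem.** *No closed 2-form on $\mathcal S$ agrees with $w_1$ on all pairs of $1$-admissible vectors.*

PROOF. Let $\theta=dg\,g^{-1}$, a $\mathfrak g$-valued 1-form on $\mathcal S$ depending on $x$. The skew part of $R_0$ is $\varpi=\frac12\int\langle\theta\wedge\theta_x\rangle dx$. By (2.2) and Corollary 2.2, $w_1=-\varpi$ on admissible pairs.

Write $\theta_i=\theta(v_i)$. Since $d\theta(v_1,v_2)=[\theta_1,\theta_2]$,
$$d\varpi(v_1,v_2,v_3)=\frac12\int\sum_{\rm cyclic}\Big(\langle[\theta_1,\theta_2],\partial_x\theta_3\rangle-\langle\theta_1,\partial_x[\theta_2,\theta_3]\rangle\Big)dx=-\frac12\langle[\theta_1,\theta_2],\theta_3\rangle\Big|_{x=\infty}.$$
So $d\varpi=-\frac12S_0^*\chi$, where $\chi$ is the Cartan 3-form. It restricts to a volume form on $SU(2)$.

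Apply Lemma 5.1 to a map $\phi:B^3\to SU(2)$ of degree one with $\phi(\partial B^3)=1$. The tangent vectors of the sphere $\Sigma=\{u_y:y\in\partial B^3\}$ are $1$-admissible, and
$$\int_\Sigma w_1=\frac12\int_{B^3}\phi^*\chi\ne0 .$$
A closed form on $\mathcal S$ has integral zero over $\Sigma$. ∎

This completes the proof of Theorem 1.2(i). The second obstruction comes from $\pi_2(M)$. For $k=2$ and $M=S^2$ it reflects the familiar fact that the momentum of a spin chain is multi-valued [H].

**5.3 Theorem.** *If $k\ge2$ and $W$ satisfies (E1), then $X_{k-1}$ is not Hamiltonian for $W$.*

PROOF. Suppose $S_0(u)\in K$. By (2.3), $X_n$ is $k$-admissible at $u$, and $W(X_n,v)=\langle a,s_0(v)\rangle$. The loop $e^{te_3}$, $0\le t\le4\pi$, lies in $K$ and bounds a disc in $SU(2)$. Lift this disc by Lemma 5.1. The integral of $\iota_{X_n}W$ over the boundary of the lift is $4\pi\langle a,e_3\rangle\ne0$. ∎

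## 6. Hamiltonians for the lower flows

For every extension, $X_0=[u,a]$ is Hamiltonian by $K$-invariance. The $X_j$ with $j\ge k$ are Hamiltonian by (E1). So $W_k$ has the properties in Theorem 1.2(ii) when $k\le0$ or $k=2$. The next theorem treats the remaining orders.

**6.1 Theorem.** *For $k\ge3$ there is an extension of order $k$, non-degenerate on an open dense set, for which $X_1,\dots,X_{k-2}$ are Hamiltonian.*

PROOF. In this proof $1\le j\le n-1$. For a form $\beta$ on $G$, let $\beta_i$ be the form on $\mathcal G$ given by the coefficient of $\lambda^i$ in $S(\lambda)^*\beta$. On $G$ put
$$\vartheta=\langle a,S^{-1}dS\rangle,\qquad V(S)=Sa-aS,\qquad\pi(S)=SaS^{-1}.$$
Then $d\vartheta=\pi^*\omega$. Both $\vartheta$ and $V$ are invariant under left and right translation by $K$. By (2.3), $X_j$ is $\Pi$-related to the vector field $V_j$ on $\mathcal G$ whose flow is $S\mapsto e^{-ta\lambda^j}Se^{ta\lambda^j}$.

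Use (2.3), (3.1) and the identity $d(\dot SS^{-1})=S\dot sS^{-1}$ to get
$$\iota_{X_j}W_k=\frac jn\,\Pi^*\vartheta_{n-j}+\frac1n\,d\big(\lambda^{j+1}\langle a,\dot SS^{-1}\rangle\big)_n .$$
Let $\mathcal B$ be the set of forms $B$ as in Corollary 3.3 that satisfy
$$\mathcal L_{V_j}B=-\frac jn\,d\vartheta_{n-j},\qquad1\le j\le n-1.\tag{6.1}$$
If $B\in\mathcal B$, then $\iota_{X_j}(W_k+\Pi^*B)$ is closed, hence exact. We construct elements of $\mathcal B$, and then choose a generic one.

*Step 1: a solution over the open cell.* Let $U\subset M$ be the open Bruhat cell centered at $a$. Its complement is a finite union of submanifolds of real codimension at least two. It has analytic coordinates $y$ in a vector space on which $K$ acts linearly. In these coordinates $\pi_*V=Ay$, where $A$ is invertible and commutes with $K$. Define $K$-invariant analytic tensors on $U$ by
$$\Xi_y(c,c')=\int_0^1t\,\omega_{ty}(A^{-1}c,c')\,dt,\qquad\sigma_y=\Xi_y(Ay,\cdot).$$
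The radial homotopy formula gives $d\sigma=\omega$. So $\vartheta-\pi^*\sigma$ is closed on the connected set $\pi^{-1}(U)$. It is invariant under $V$, so its value on $V$ is constant. This constant is zero, since $V(1)=0$.

On the set of jets with $\pi(S_0)\in U$, write $y(\lambda)=\pi(S(\lambda))$ and define
$$\mu'=\big(\Xi_y(\lambda\dot y,dy)\big)_n,\qquad\sum_{i\geq1}\varphi_i\lambda^i=\int_0^\lambda(\vartheta-\pi^*\sigma)(\dot S)\,d\lambda .$$
The flow of $V_j$ replaces $\dot S$ by a conjugate of $\dot S+jt\lambda^{j-1}V(S)$. Hence
$$\mathcal L_{V_j}\mu'=j(\pi^*\sigma)_{n-j},\qquad V_j\varphi_i=0 .$$
Since $\vartheta-\pi^*\sigma$ is closed, we also have $d\varphi_i=\vartheta_i-(\pi^*\sigma)_i$ for $i\ge1$.

*Step 2: gluing.* The zero set of $V$ is $K$. On the set of jets with $S_0\notin K$, define functions $t_i$ by
$$\sum_{i\ge1}t_i\lambda^i=\int_0^\lambda\frac{\langle V,\dot S\rangle}{|V|^2}\,d\lambda ,$$
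using the bi-invariant metric. They satisfy $V_jt_i=\delta_{ij}$.

Let $\rho\in C_c^\infty(U)$ be $K$-invariant and equal to $1$ near $a$. Evaluate it at $\pi(S_0)$ to get a function on $\mathcal G$. Then
$$\mu=\rho\mu'+\sum_{i=1}^{n-1}i\,t_i\big((1-\rho)\vartheta_{n-i}-\varphi_{n-i}\,d\rho\big)$$
is a smooth $K$-invariant 1-form on all of $\mathcal G$. By Step 1,
$$\mathcal L_{V_j}\mu=j\big(\vartheta_{n-j}-d(\rho\varphi_{n-j})\big).$$
So $B=-\frac1nd\mu$ satisfies (6.1).

To check (3.3), restrict $\mu$ to a level set of $\pi(S_0)$. There $\rho$ is constant. Both $\lambda\dot y$ and $dy$ are $O(\lambda)$, so $\mu'$ depends only on the $(n-1)$-jet of $y$. For $1\le i\le n-1$, both $t_i$ and $\vartheta_{n-i}$ descend to $(n-1)$-jets modulo right multiplication by $K$. Thus the restriction of $\mu$ is pulled back by a map that annihilates the vectors in $\mathfrak k+\lambda^n\mathfrak g$. This proves (3.3), so $B\in\mathcal B$.

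*Step 3: generic non-degeneracy.* The map $u\mapsto\pi(S_0(u))$ is a submersion. Indeed, suppose $c\in\mathfrak p$ is orthogonal to every $s_0(v)$. By (2.2), $g^{-1}S_0cS_0^{-1}g$ takes values in $\mathfrak k$. Letting $x\to\infty$ gives $c=0$.

Let $\mathcal U\subset\mathcal S$ be the preimage of $U$. On $\mathcal U$, let $\Delta'$ be the determinant of section 4 for $W_k-\frac1n\Pi^*d\mu'$. Given $u\in\mathcal S$, choose a convex neighborhood $O$ of the segment $[0,u]$ in a finite dimensional subspace, such that the map above is a submersion on $O$. By the codimension bound, $O\cap\mathcal U$ is connected and dense in $O$. The function $\Delta'$ is analytic there, and $\Delta'(0)=1$. Hence $\Delta'\ne0$ on a dense subset of $\mathcal S$. Choose a dense sequence $u_l$ in this subset.

The set $\mathcal B$ is a closed affine subspace of the Fréchet space of 2-forms on $\mathcal G$. For each $l$, the determinant $\Delta(u_l)$ for $W_k+\Pi^*B$ is a continuous polynomial in $B$. It is not identically zero on $\mathcal B$, because in Step 2 we may take $\rho=1$ near $\pi(S_0(u_l))$. By Baire's theorem, some $B\in\mathcal B$ has $\Delta(u_l)\neq0$ for all $l$. For this $B$ the set $\{\Delta\neq0\}$ is open and dense, and Proposition 4.1 applies. ∎

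## 7. Non-degenerate extensions

We now prove Theorem 1.2(iii). The orders $0,1,2$ were settled in sections 4 and 5.

Rescaling $a$ only multiplies the flows, functionals and forms by constants. So, having chosen a root $\alpha$ with $\alpha(a)>0$, we may assume $\alpha(a)=1$. Write elements of $\mathcal S_\alpha$ as $u=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}$, with $e_3=\frac i2\operatorname{diag}(1,-1)$. Since $a-e_3$ commutes with this $\mathfrak{su}(2)$, the hierarchy restricts to the scalar hierarchy on $\mathcal S_\alpha$:
$$X_0=-iq,\qquad X_1=q_x,\qquad X_2=i(q_{xx}+2|q|^2q).$$

Suppose first that $K$ is non-abelian. Under the hypothesis of (iii), there are roots $\alpha,\beta$ such that
$$\alpha(a)>0,\qquad\beta(a)=0,\qquad\text{the $\alpha$-string through $\beta$ is }\{\beta,\beta+\alpha\}.\tag{7.1}$$
For $SU(N)$, use two equal eigenvalues of $a$ and a third, different one. For a Hermitian symmetric pair, let $\alpha$ be the highest root. It is long, and it is the highest weight of the faithful irreducible $\mathfrak k$-module $\mathfrak p^+$. So some root $\beta$ of $\mathfrak k$ has negative inner product with $\alpha$, and (7.1) holds.

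The next theorem assumes only the Lenard–Magri relations, so it does not depend on how the constraints are treated. Its proof uses the principle behind the Duistermaat–Heckman formula [DH], that a moment map controls the areas of orbits.

**7.1 Theorem.** *Assume (7.1) and $|k-1|\ge2$. Let $W$ be a smooth, closed, $K$-invariant 2-form on $\mathcal S$ with $\iota_{X_j}W=dF_{j-k}$ for all large $j$. Then $W$ is degenerate at some one-soliton potential.*

PROOF. *Step 1: the solitons.* For $z=z_1+iz_2$ with $z_2>0$, let $u_z\in\mathcal S_\alpha$ be given by
$$q=z_2e^{-iz_1x}\operatorname{sech}(z_2x).$$
Put $p_z=(\lambda-z)(\lambda-\bar z)$. Substitution shows that $X_{p_z}=X_2-2z_1X_1+|z|^2X_0$ vanishes at $u_z$. By (2.3), $S^{-1}aS=a$ at $u_z$. By the uniqueness in Lemma 2.1, $p_zQ$ is a polynomial there. So $X_p(u_z)=0$ whenever $p(z)=0$, and at $u_z$
$$dF_{j+2}-2z_1\,dF_{j+1}+|z|^2dF_j=0,\qquad j\ge0 .$$
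Let $\kappa>0$ be the constant with $\langle u,u\rangle=2\kappa|q|^2$. Direct integration gives $F_0(u_z)=-2\kappa z_2$ and $F_1(u_z)=-2\kappa z_1z_2$. The recurrence then gives, as forms on the half plane,
$$dF_j=-2\kappa\operatorname{Im}(z^jdz),\qquad j\ge0.\tag{7.2}$$

*Step 2: a zero of the moment map.* Write $W=d\Theta$ with $\Theta$ invariant under $K$. Put $H=-\Theta(X_0)$, so that $dH=\iota_{X_0}W$. Given $z$, choose a large $l$ with $z^l\notin\mathbb R$, and put
$$p=(\lambda^l-z^l)(\lambda^l-\bar z^l)=\lambda^{2l}-2\operatorname{Re}(z^l)\lambda^l+|z|^{2l}.$$
This polynomial has no real zeros. The field $X_p$ preserves $W$ and vanishes at $u_z$. The equation $\iota_{X_p}W=0$ at $u_z$, together with (7.2), gives $dH=-2\kappa\operatorname{Im}(z^{-k}dz)$. Hence
$$H(u_z)=\frac{2\kappa}{k-1}\operatorname{Im}z^{1-k}+\text{const}.$$
Since $|k-1|\ge2$, this function takes every real value on the half plane. Fix $z$ with $H(u_z)=0$, fix the corresponding $p$, and work at $u=u_z$.

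For $b\in\mathfrak k$ put $Y_b=[u,b]$. Invariance of $\Theta$ gives $W(Y_b,Y_{b'})=\pm\Theta(Y_{[b,b']})$. Let $b,b'$ lie in the real root plane of $\beta$. Then $[b,b']\in\mathfrak t$, so $Y_{[b,b']}$ is a multiple of $X_0$ at $u_z$. Therefore
$$W(Y_b,Y_{b'})=0.\tag{7.3}$$
We shall show that these vectors $Y_b$ lie in the kernel of $W$.

*Step 3: the other directions.* Let $T'\subset T$ be the kernel of the character $e^{i\alpha}$. It fixes $u_z$. Two roots define the same character of $T'$ exactly when they differ by an integer multiple of $\alpha$. By (7.1), the only real root plane in $\mathfrak p$ with characters $e^{\pm i\beta}$ is that of $\alpha+\beta$. Hence $\mathcal S_{\alpha+\beta}$ is $W$-orthogonal to the other root components of $\mathcal S$. It is also preserved by the linearization $D$ of $X_p$ at $u_z$.

Identify the sum of the real root planes of $\alpha+\beta$ and $\beta$ with $\mathbb C^2$, so that $a$ acts as $\operatorname{diag}(i,0)$ and $u$ acts by its $2\times2$ matrix. Elements of $\mathcal S_{\alpha+\beta}$ are then $v=(f,0)$ with $f\in\mathcal S(\mathbb R,\mathbb C)$. The vectors $Y_b$ correspond to $f\in\mathbb Cq$. The components of $\xi^v=(\phi_1,\phi_2)$ satisfy
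$$\partial_x\phi_1+i\lambda\phi_1+q\phi_2=f,\qquad\partial_x\phi_2=\bar q\phi_1 .$$
The function $h=q_x/q=-iz_1-z_2\tanh(z_2x)$ satisfies $h_x=-|q|^2$. It follows that
$$\partial_x\Big(e^{i\lambda x}\big((i\lambda+h)\phi_1+q\phi_2\big)\Big)=e^{i\lambda x}(i\lambda+h)f .$$
Integration gives
$$i(\lambda-\bar z)\,s(v)^{\mathfrak p}=-\int e^{i\lambda x}(f_x-hf)\,dx .$$
The operator $f\mapsto f_x-hf$ on $\mathcal S(\mathbb R,\mathbb C)$ has kernel $\mathbb Cq$. It has the right inverse $r\mapsto q(x)\int_0^xr/q$, because $|q(x)/q(y)|\le2e^{-z_2|x-y|}$ for $y$ between $0$ and $x$. So $v\mapsto s(v)^{\mathfrak p}$ maps $\mathcal S_{\alpha+\beta}$ onto the Schwartz functions of $\lambda$, with kernel $\mathbb Cq$.

Differentiating the first formula of (2.3) at $u_z$ gives $s(Dv)=-p\,[a,s(v)]$. Thus $s(Dv)^{\mathfrak p}=-ip\,s(v)^{\mathfrak p}$. Since $p$ has no real zeros,
$$\mathcal S_{\alpha+\beta}=\mathbb Cq+D\mathcal S_{\alpha+\beta}.$$
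The field $X_p$ vanishes on the $K$-orbit of $u_z$, so $DY_b=0$. It preserves $W$, so $W(Y_b,Dv)=-W(DY_b,v)=0$. With (7.3), this shows that $W(Y_b,\cdot)=0$. ∎

It remains to treat abelian $K$. The only Hermitian symmetric example is $\mathbb{CP}^1$, so we may take $G=SU(N)$ and $K$ the diagonal torus. In this case
$$b^\infty=b.\tag{7.4}$$
Indeed, for constant $b\in\mathfrak k$, the expansion of $S^{-1}bS$ at $\infty$ is diagonal and is annihilated by the minimal polynomial of $b$. So its entries are constant.

**7.2 Proposition.** *Let $G=SU(N)$ with $K$ abelian. If $k$ is even, then $W_k$ is non-degenerate everywhere. If $k\ge3$ is odd, then some extension of order $k$ is non-degenerate everywhere.*

PROOF. We may assume $k\neq0$. For $W_k$, the equation $\Lambda(b)=0$ reads
$$(n-i)b_i'+i\,b_i''=0,\qquad i\in I.\tag{7.5}$$
Let $i$ be the least index with $b_i\ne0$. By (7.4), $b_i'$ and $b_i''$ are $b_i$ and $S_0^{-1}b_iS_0$ in some order. They have the same norm, so (7.5) forces $n=2i$. This is impossible if $k$ is even.

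Now let $n=2r>0$. For $h\in G$ and $b\in\mathfrak k$, let $\Gamma_h(b)\in\mathfrak p$ be the matrix that agrees with $hb$ above the diagonal. On $\mathcal G$ put
$$f=(\lambda S^{-1}\dot S)_r^{\mathfrak k},\qquad B=d\langle\Gamma_{S_0}(f),S_0^{-1}dS_0\rangle .$$
The 1-form here is $K$-invariant and vanishes on the level sets of $S_0aS_0^{-1}$. So $W_k+\Pi^*B$ is an extension, by Corollary 3.3.

Suppose $\Lambda(b)=0$ for this extension, and put $c=b-b^0$. Since $B$ depends only on $r$-jets, the equations (7.5) with $i<r$ are unchanged. They give $b_i=c_i=0$ for $i<r$. Hence
$$B(c,c')=r\langle\Gamma_{S_0}(c_r^{\mathfrak k}),c_0'\rangle,$$
so only the equation with $i=n$ is changed. The equation with $i=r$ gives $S_0^{-1}b_rS_0=-b_r$, so $c_r=2b_r$. The equation with $i=n$ becomes
$$b_n+2r\,\Gamma_{S_0}(b_r)=0 .$$
Its $\mathfrak p$-part says that $S_0b_r$ is lower triangular. Since $S_0$ and $b_r$ anticommute, $S_0b_r$ is normal, and so it is diagonal. It then both commutes and anticommutes with $b_r$, which gives $b_r=0$. Thus all the equations (7.5) hold unchanged, and the first paragraph gives $b=0$. Apply Proposition 4.1. ∎

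The last case needs a potential with $S^{-1}e_3S=-e_3$ to high order at $\lambda=0$. We take it from an iterative scheme for broadband spin inversion [TPG].

**7.3 Proposition.** *Let $G=SU(N)$ with $K$ abelian, and let $k<0$ be odd. Then every extension $W$ of order $k$ is degenerate somewhere.*

PROOF. The subspace of $\mathcal S$ fixed by $T'=\ker e^{i\alpha}$ is $\mathcal S_\alpha$. By $T'$-invariance, a kernel vector of $W|_{\mathcal S_\alpha}$ is a kernel vector of $W$. So we may work in $SU(2)$, with $a=e_3$.

For $u$ supported in $[0,L]$ write $E(L,\lambda)=\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix}$. For $u=\pi\psi e_1$ we have $A(0)=0$. Place five copies of a potential side by side, and multiply them by the phases $1,1,\nu^2,\nu,\nu^2$, where $\nu=e^{i\pi/3}$. The five matrices multiply, with $B$ multiplied in each by the corresponding phase. The new upper left entry is
$$|B|^4\big((-1+\bar\nu+\nu)A+(-1+1)\bar A\big)+O(|A|^3)=O(|A|^3).$$
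Iterating, we obtain a compactly supported $u$ with $S^{-1}aS=-a+O(\lambda^{|k|})$ at $0$.

For $b\in\mathfrak k^I$, let $P$ be the polar part of $E^{-1}bE$ at $0$. Then $\nabla_\lambda P=[a,P_{-1}]$; call this vector $v_b$. We have $P=b$ to the left of the support of $u$, and $P=-b$ to the right. By Lemma 2.3 and (7.4), $s_i(v_b)=-2b_i$ for $i\in I$. So the vectors $v_b$ form a complement of dimension $|k|$ to the admissible vectors.

Let $v$ be admissible. Lemma 2.3 and (2.2) give
$$R(v,v_b)=-\langle s(v),b\rangle-\int\langle P,v\rangle dx .$$
The first term is $O(\lambda^{n-1})$ at $\infty$. The second has only exponents greater than $n$. Hence $W(v,v_b)=R_n(v,v_b)=0$.

The skew form $W$ has a non-zero kernel on the odd dimensional space $\{v_b\}$. By the last paragraph, this kernel lies in the kernel of $W_u$. ∎

Theorem 7.1 and Propositions 7.2 and 7.3 complete the proof of Theorem 1.2.
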